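\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}

\title{On abundance for uniruled generalised pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a uniruled variety, a nef generalised log canonical divisor $N$ need not be numerically semiample. We prove that one fibre of the missing fibration always exists: if $N$ has numerical dimension $\nu$, then $N^\nu$ is the class of an effective cycle on which $N$ is numerically trivial. The proof rests on a structure theorem for arbitrary nef $\Q$-divisors.
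\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Abundance says that a nef log canonical divisor $N=K_X+\Delta$ is semiample. If $\nu$ is its numerical dimension, then $N$ defines a fibration whose general fibres are $N$-trivial and represent a multiple of $N^\nu$. Dorsch and Lazi\'c \cite{DL15} deduced abundance for uniruled klt pairs from the non-uniruled case, assuming good models in lower dimensions. Lazi\'c and Meng \cite{LM21} extended the reduction for good models to log canonical pairs, and abundance itself has recently been proved \cite{OAI26a,HJL26}.

The two cases part again when a nef divisor $M$ is added. If $(X,\Delta)$ is klt and $K_X+\Delta$ is pseudoeffective, in particular if $X$ is not uniruled, then a nef divisor $K_X+\Delta+M$ is numerically semiample. This was conjectured in \cite{LP20} and proved in \cite{OAI26b}. It is false on uniruled varieties. On the blowup of $\PS^2$ at nine very general points, $N=K_X+(-2K_X)$ is nef with $\nu=1$, and the cubic through the nine points is the only $N$-trivial curve. Thus one cannot ask for more than a single fibre. We show that this fibre always exists.

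\begin{thm}\label{thm:main}
Let $(X,\Delta+M)$ be a projective generalised log canonical $\Q$-pair of dimension $n$ such that $N=K_X+\Delta+M_X$ is nef, and let $\nu=\nu(N)$. Then there is a closed subset $Z\subseteq X$ such that:
\begin{enumerate}
\item[(i)] $N\cdot C=0$ for every curve $C\subseteq Z$,
\item[(ii)] for every morphism $h\colon V\to X$ from a projective variety, $(h^*N)^\nu$ is numerically equivalent to an effective $\Q$-cycle supported on $h^{-1}(Z)$.
\end{enumerate}
In particular, $N$ is numerically trivial on a subvariety of dimension $n-\nu$.
\end{thm}

\begin{thm}\label{thm:anti}
Let $(X,\Delta)$ be a projective log canonical $\Q$-pair with $-(K_X+\Delta)$ nef. Then the conclusion of Theorem \ref{thm:main} holds for every nef $\Q$-Cartier $\Q$-divisor $N$ on $X$.
\end{thm}

If $N$ is numerically semiample, one can take for $Z$ a fibre of the associated fibration. For an arbitrary nef divisor the conclusion fails, as Mumford's strictly nef divisor of square zero on a ruled surface shows.

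Earlier work without the pseudoeffectivity of $K_X+\Delta$ has concentrated on two questions. One is whether $N$ is numerically effective \cite{HL20,LMPTX23}. The other is whether there is an $N$-trivial curve when $N$ is not big, which underlies the conjectures on strictly nef divisors in \cite{CP91,Ser95}. These ask for a divisor and for a curve, whereas Theorem \ref{thm:main} gives an $N$-trivial cycle of the dimension and the class predicted by abundance.

To construct $Z$ we cut by one divisor at a time. As in \cite{DL15}, we enlarge the boundary so that its reduced part contains the divisor. We then pass to a minimal model and use adjunction. After this operation $N$ is no longer the adjoint divisor, so we need a result on nef divisors which are not adjoint. This is our main technical theorem. Write $L\preceq L'$ if $L'-L$ is pseudoeffective, and say that $N$ \emph{dominates} $L$ if $0\preceq L\preceq CN$ for some $C>0$. Let $\W(N)\subseteq N^1(X)_\R$ be the real span of the classes of the $\Q$-divisors dominated by $N$.

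\begin{thm}\label{thm:structure}
Let $N$ be a nef $\Q$-divisor on a smooth projective variety $X$. Then there are a fibration $f\colon X\dashrightarrow Y$ to a smooth projective variety, possibly a point, and a nef $\Q$-divisor $N_Y$ of maximal nef dimension on $Y$ such that:
\begin{enumerate}
\item[(i)] $K_Y+tN_Y$ is big for $t\gg0$,
\item[(ii)] $f^*N_Y\preceq N$ on a resolution of $f$,
\item[(iii)] if $L\in\W(N)$ is a pseudoeffective class on any smooth model of $X$, then on suitable higher models of $X$ and $Y$ we have
$$L\equiv S+f^*L_Y,$$
where $S$ is an effective $\R$-divisor and $L_Y\in\W(N_Y)$ is pseudoeffective.
\end{enumerate}
\end{thm}

Thus a nef $\Q$-divisor can fail to be numerically effective only because of a base on which $K_Y+tN_Y$ is big, as in Mumford's example.

The proof has two parts. When $X$ has no suitable fibration, we study jets on a $\PS^1$-bundle over $X\times X$. This bundle, and the analysis of multisections and correspondences in it, come from OpenAI's proof of nonvanishing \cite{OAI26a}. The use of Wronskians on it is due to Cao and P\u{a}un \cite{CP26} and to Hu, Ji and Liu \cite{HJL26}. We estimate an intermediate successive minimum instead of the Seshadri constant, and obtain a constant which is uniform over the face of the pseudoeffective cone. This allows us to reach the boundary of the face. In the second part, a relative Wronskian transports the conclusion from the fibres of a fibration to the total space. The only result from the 2026 preprints which we use without proof is the existence of minimal models of generalised pairs \cite{OAI26c}.

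\section{Notation and previous results}

We work over $\C$, and varieties are projective unless they are groups or open subsets. A \emph{model} of $X$ is a smooth variety with a birational morphism to $X$. We often use the same letter for a divisor and its pullbacks. A \emph{fibration} is a dominant rational map with irreducible general fibre. The canonical class of a fibre or of a subvariety $V$ is taken on a model $\widetilde V$. A point is \emph{very general} if it is generic over a countable algebraically closed field of definition of the data. A pseudoeffective divisor remains so on subvarieties through such a point. We regard geometric generic fibres as varieties over a field isomorphic to $\C$.

For generalised pairs see \cite{BZ16}. The nef part $M$ is a nef $\Q$-divisor on a model of $X$, with pushforward $M_X$. Numerical equivalence of cycles is as in \cite[\S19.1]{Ful98}. If $N$ is nef and $k>\nu(N)$, then $(h^*N)^k\equiv0$ for every morphism $h$. A nef divisor has \emph{maximal nef dimension} if it is positive on every curve through a very general point. We use the decomposition $P_\sigma+N_\sigma$ from \cite{Nak04} and multiplier ideals as in \cite{Laz04}.

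\subsection{Nef divisors and minimal models}

\begin{lem}\label{lem:dom}
Let $N$ be a nef $\Q$-divisor on a normal $n$-fold $X$, let $A$ be ample on $X$, and let $H$ be nef on a model of $X$.
\begin{enumerate}
\item[(a)] If $H\preceq N+E$ with $E\geq0$ exceptional over $X$, then $H\preceq N$.
\item[(b)] If $\nu=\nu(N)<n$ and $H\cdot N^\nu\cdot A^{n-\nu-1}=0$, then $N$ dominates $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from $E\leq N_\sigma(N+E)\leq N_\sigma(N+E-H)$. In (b), we have $(RN+A)^n\geq cR^\nu$ and $H\cdot(RN+A)^{n-1}=O(R^{\nu-1})$. By Siu's inequality \cite[Theorem 2.2.15]{Laz04} there is $c'>0$ such that $RN+A-c'RH$ is big for $R\gg0$. Divide by $R$ and pass to the limit.
\end{proof}

\begin{thm}\label{thm:mmp}
Let $(X,B)$ be a log smooth log canonical $\Q$-pair of dimension $n$, let $M$ be a nef $\Q$-divisor and $N$ a nef Cartier divisor on $X$. Then the MMP for $K_X+B+M+(2n+1)N$ with scaling of an ample divisor terminates. Its steps are $N$-trivial, and $N$ descends through them as a nef Cartier divisor.
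\end{thm}

\begin{proof}
The last sentence follows from the bound $2n$ on the length of extremal rays, see \cite[\S4]{BZ16} and \cite[\S3]{HL22}. If the divisor is not pseudoeffective, termination follows from \cite{BCHM}. By \cite{OAI26c}, every projective generalised log canonical $\Q$-pair with pseudoeffective adjoint divisor has a minimal model. This implies termination with scaling by \cite[Theorem 4.1]{HL22}.
\end{proof}

\begin{lem}\label{lem:volume}
Let $N$ be a nef Cartier divisor of maximal nef dimension on a smooth variety $F$ of dimension $d\geq1$. Then $K_F+(2d+1)N$ is pseudoeffective. If $K_F+tN$ is big for some $t$, then
$$\vol(K_F+rN)\geq c_d(r-2d-2)\quad\text{for }r\geq 2d+2,$$
where $c_d>0$ depends only on $d$.
\end{lem}

\begin{proof}
An $N$-trivial Mori fibre space would give a covering family of $N$-trivial curves, so the first claim follows from Theorem \ref{thm:mmp}. Under the second assumption, $K_F+(2d+2)N$ is big by convexity. By \cite[Theorem 1.3]{BZ16}, its $m$-th multiple defines a birational map for some $m=m(d)$. If $B$ is the free part of this system on a model, then $N\cdot B^{d-1}\geq1$ and
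$$\vol(K_F+rN)\geq\big(B/m+(r-2d-2)N\big)^d\geq m^{1-d}(r-2d-2).\qedhere$$
\end{proof}

\subsection{Vanishing orders of tensors}

For a pseudoeffective class $L$ on a smooth variety, let $\tau(L)$ be the largest $t$ such that $tE_x\preceq L$, where $E_x$ is the exceptional divisor over a very general point $x$. This function is homogeneous, monotone and upper semicontinuous.

\begin{lem}\label{lem:tensor}
Let $(X,B)$ be a log smooth log canonical $\Q$-pair of dimension $n$, and let $M$ be a nef $\Q$-divisor such that $G=K_X+B+M$ is pseudoeffective.
\begin{enumerate}
\item[(a)] Every subsheaf $\F\subseteq\Omega_X$ satisfies $\det\F\preceq G$. Every subsheaf $\F$ of a sum of copies of $\Omega_X^{\otimes a}$ satisfies $\det\F\preceq a(\rk\F)G$.
\item[(b)] Let $D$ be a divisor and $x$ a very general point. Then every nonzero section of $\Omega_X^{\otimes a}(D)$ vanishes at $x$ to order at most $C_1\tau(D+aG)$, where $C_1=2^{n^2+2}$.
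\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be ample, and add to $B$ a general $\Q$-divisor equivalent to $M+\varepsilon A$. By \cite[Theorem 1.3]{CP19}, quotients of the orbifold cotangent bundle of this pair have nonnegative degree on each movable class $\alpha$. On an adapted cover, this bundle contains the pullback of $\Omega_X$ and has determinant $G+\varepsilon A$. Letting $\varepsilon\to0$, we get $\det\F\cdot\alpha\leq G\cdot\alpha$ for $\F\subseteq\Omega_X$. Maximal slopes are additive in tensor products \cite{GKP16}, so (a) follows by the duality of \cite{BDPP}.

For (b), each Schur summand of $\Omega_X^{\otimes a}$ is a summand of $\Sym^a(\Omega_X^{\oplus n})$. Hence we may take our section $s$ in the degree one part of the graded domain with pieces
$$R_m=H^0\big(X,\Sym^{am}(\Omega_X^{\oplus n})(mD)\big).$$
Let $\E_m$ be the saturated subsheaf generically generated by $R_m$, and let $\rho_m$ be its rank. All $\E_m$ are subbundles near $x$. Since $\rho_m\leq(am+1)^{n^2}$, there is $m$ with $\rho_{2m}\leq2^{n^2+1}\rho_m$. Choose a generic basis of $\E_{2m}$ in $R_{2m}$ which has $\rho_m$ members in $s^mR_m$. Its determinant vanishes at $x$ to order at least $m\rho_m\mult_xs$. By (a), this number is at most $2m\rho_{2m}\tau(D+aG)$.
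\end{proof}

\subsection{Successive minima}

Let $H$ be a big $\Q$-divisor on a smooth variety $Z$ of dimension $d$, and let $z$ be a very general point. Let $B_t(z)$ be the intersection of the supports of all effective $D\sim_\Q H$ with $\mult_zD>t$. Following Ambro and Ito \cite{AI20}, put
$$\varepsilon_k(H)=\sup\{t>0\mid \operatorname{codim}_zB_t(z)\geq k\}.$$
Then $\tau(H)=\varepsilon_1\geq\dots\geq\varepsilon_d>0$. Let $j_m(\ell)$ be the dimension of the image of $H^0(Z,mH)$ in the space of jets of order at most $\ell m$ at $z$. Here $m$ is always large and sufficiently divisible.

The next lemma is close to results of \cite{AI20,FL25}, and Lemma \ref{lem:gap} goes back to \cite{Nak03,HK03}. We include proofs of the versions we need.

\begin{lem}\label{lem:minima}
We have $\varepsilon_d^d\leq\vol(H)\leq\varepsilon_1^d$, the system $|mH|$ separates jets of order at most $m\varepsilon_d/(2\cdot d!)$ at $z$, and
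$$\liminf_m\frac{j_m(\ell)}{m^d}\geq\frac1{d!}\prod_{k=1}^d\min\Big\{\ell,\frac{\varepsilon_k}{d!}\Big\}.$$
\end{lem}

\begin{proof}
Counting jets gives $\vol(H)\leq\varepsilon_1^d$. For $t_k<\varepsilon_k$ we can successively choose $D_k\sim_\Q H$ with $\mult_zD_k>t_k$ which meet properly at $z$. Hence $\prod\varepsilon_k\leq\vol(H)$.

Take coordinates at $z$ from a transcendence basis over the field of definition, and order exponents by degree and then lexicographically. Let $\Gamma_m$ be the set of lowest exponents of sections of $mH$. As $z$ is generic, $I\notin\Gamma_m$ exactly when the operator $\partial^I$ on $H^0(Z,mH)\subseteq\C(Z)$ is a $\C(Z)$-linear combination of the $\partial^J$ with $J<I$. Differentiating such a relation shows that $\Gamma_m$ is closed under lowering coordinates.

Put $w_i=\sup\{I_i/m\mid I\in\Gamma_m,\ m>0\}$. Then $\vol(H)\leq d!\prod w_i$. By lowering coordinates and multiplying sections, for each $\eta>0$ and large $m$ the set $\Gamma_m$ contains all $I$ with $\sum I_i/w_i\leq(1-\eta)m$. Relabel so that $w_1\geq\dots\geq w_d$. Sections whose lowest monomials are powers of $k$ different coordinates meet in codimension $k$, so $\varepsilon_k\geq w_k$ for all $k$. Together with $\prod\varepsilon_k\leq d!\prod w_k$, this gives $w_k\geq\varepsilon_k/d!$, and the remaining claims follow.
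\end{proof}

\begin{lem}\label{lem:gap}
Assume that $\varepsilon_k<\ell$ and $3^d\ell<\varepsilon_1$. Then there are $t\in[\ell,3^{d-1}\ell]$ and a fibration of $Z$ whose fibre $V$ through $z$ has the following properties:
\begin{enumerate}
\item[(i)] $d-k<\dim V<d$, and $V$ is the unique component of $B_t(z)$ through $z$,
\item[(ii)] every effective $D\sim_\Q H$ with $\mult_zD>3t$ has $\mult_VD\geq2t$,
\item[(iii)] $V$ is a component of the intersection of the effective $D\sim_\Q H$ with $\mult_VD\geq2t$.
\end{enumerate}
\end{lem}

\begin{proof}
The numbers $\dim_zB_{3^i\ell}(z)$ for $0\leq i\leq d$ are nondecreasing and lie between $d-k+1$ and $d-1$. So for some $t=3^i\ell$ with $i<d$, a component $V$ of $B_t(z)$ of maximal dimension at $z$ is also a component of $B_{3t}(z)$. The differentiation lemma \cite[Proposition 2.3]{EKL95}, \cite[\S3]{AI20} says that $\mult_VD\geq\mult_zD-t$. This gives (ii) and (iii).

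A very general $y\in V$ is very general in $Z$, and $B_t(y)\subseteq B_{3t}(z)$ by (ii). Since $\dim_yB_t(y)=\dim V$, the variety $V$ is the unique component of $B_t(y)$ through $y$. Uniqueness then holds at every very general point. Sending such a point to its component defines a rational map to the Chow variety with fibres $V$.
\end{proof}

\begin{lem}\label{lem:subadj}
Let $Z$ be a normal $\Q$-Gorenstein variety of dimension $d$, let $H$ be a big $\Q$-Cartier divisor, and let $\widehat H\succeq H$ be a nef $\Q$-divisor on a model of $Z$. Let $V\subsetneq Z$ be a subvariety of dimension $v$ through a very general point. Assume that $V$ is a component of the intersection of some effective $D\sim_\Q H$ with $\mult_VD\geq t$. Then
$$t^{d-v}\,\widehat H^v\cdot\widetilde V\leq\widehat H^d\quad\text{and}\quad K_{\widetilde V}\preceq\big(K_Z+\tfrac dtH\big)|_{\widetilde V}+E,$$
where $E\geq0$ is exceptional over $V$.
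\end{lem}

\begin{proof}
After adding a small ample divisor to $\widehat H$, the difference $\widehat H-H$ has an effective representative not containing $V$. The first inequality is then B\'ezout's inequality.

Write the given divisors as members of $\frac1m|mH|$. At the generic point of $V$, their ideal is primary to the maximal ideal and has log canonical threshold at most $d/(tm)$. Averaging general members gives $\Theta\sim_\Q cH$ with $c\leq d/t$ such that $V$ is a log canonical centre of $(Z,\Theta)$. By subadjunction \cite{FH23}, the restriction of $K_Z+\Theta$ to the normalisation of $V$ is the sum of the canonical class, an effective divisor and the pushforward of a nef divisor. This gives the second inequality.
\end{proof}

\section{Nef divisors and their trivial cycles}

\subsection{Null divisors}

\begin{dfn}
Let $N$ be a nef Cartier divisor on a smooth variety $X$ of dimension $n\geq1$. The pair $(X,N)$ is \emph{degenerate} if $N$ has maximal nef dimension and $K_X+tN$ is not big for any $t$. We then put $G=K_X+(2n+2)N$, so that $N\preceq G$. A degenerate pair is \emph{rigid} if $G$ dominates no nonzero basepoint free divisor on any model of $X$.
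\end{dfn}

These notions are birationally invariant. For a degenerate pair, Theorem \ref{thm:mmp} gives a sequence of $K_X$-negative steps ending with a $\Q$-factorial terminal variety $X_0$. Replacing $X$ by a model, we have a morphism $\pi\colon X\to X_0$ and
$$G=\pi^*N_0+E,\qquad N_0=K_{X_0}+(2n+2)N,$$
where $E\geq0$ is exceptional, and $N$ and $N_0-N$ are nef on $X_0$. In this subsection and the next, we put $\nu=\nu(N_0)$, so that $1\leq\nu<n$. Fix an ample divisor $A_0$ on $X_0$ and set
$$\alpha=N_0^\nu\cdot A_0^{n-\nu-1}.$$
Then $G\cdot\alpha=N\cdot\alpha=K_X\cdot\alpha=0$. The class $\alpha$ pulls back to a movable class on every smooth variety generically finite over $X_0$. On such varieties slopes are taken with respect to $\alpha$, and a pseudoeffective divisor is \emph{null} if it has degree zero on $\alpha$. Divisors dominated by $G$ are null.

\begin{lem}\label{lem:null}
Let $(X,N)$ be degenerate.
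\begin{enumerate}
\item[(a)] If it is not rigid, then $X$ has a fibration with degenerate fibres of dimension less than $n$, defined over any given field of definition of $(X,N)$.
\item[(b)] If it is rigid, let $X'$ be smooth and generically finite over $X_0$. Then $h^0(\E)\leq\rk\E$ for every torsion free sheaf $\E$ on $X'$ with $\mu_{\max}(\E)\leq0$. Moreover, $X'$ has only finitely many null prime divisors.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), $G$ dominates a divisor on $X$ which moves in a pencil, and also the sum of its Galois conjugates. The free part $H$ of the linear system of this sum defines a fibration with base of positive dimension. Its fibres have positive dimension since $H$ is not big. If $G$ were big on them, then $G+sH$ would be big for $s\gg0$, and hence $G$ would be big.

In (b), no null divisor on $X'$ moves in a pencil. Otherwise the same would happen on $X_0$ by pushforward, and the free part of the pencil would be dominated by $N_0$ by Lemma \ref{lem:dom}(b). If $h^0(\E)>\rk\E$, then the determinant of the subsheaf generated by global sections has two independent sections by Cramer's rule. It is null, a contradiction.

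It suffices to prove the finiteness on $X_0$. Take $k$ null prime divisors there, and let $D'$ be their reduced total transform on a log resolution $X'$. Numerical relations among them are residues of logarithmic forms, so $h^0(\Omega_{X'}(\log D'))\geq k-\rho(X_0)$. This sheaf lies in $\Omega_{X'}(D')$, which has $\mu_{\max}\leq0$ by Lemma \ref{lem:tensor}(a). Thus $k\leq n+\rho(X_0)$.
\end{proof}

\begin{lem}\label{lem:corr}
Let $(X,N)$ be rigid. Let $V_w$ be an irreducible family of smooth $n$-folds with generically finite morphisms $p_1,p_2\colon V_w\to X_0$, whose images cover a dense subset of $X_0\times X_0$. Assume that, for very general $w$, every prime divisor ramified or contracted by one of the $p_i$ is null for both $p_1^*\alpha$ and $p_2^*\alpha$. Then every null $\Q$-divisor on $X$ is numerically effective.
\end{lem}

\begin{proof}
\emph{Step 1: an algebraic group.} Let $U$ be the complement of the null divisors in the smooth locus of $X_0$. By purity, the normalisations of $U$ in $\C(V_w)$ through $p_1$ and $p_2$ are \'etale. \'Etale covers do not vary in families. After a dominant base change we thus have fixed normal finite covers $X_i\to X_0$, \'etale over $U$, and a family of birational maps $\varphi_w\colon X_1\dashrightarrow X_2$ whose graphs cover a dense subset of $X_1\times X_2$.

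The maps $\varphi_w^{\pm1}$ contract only null divisors, so by Lemma \ref{lem:null}(b) the contracted divisors are the same for all general $w$. Let $U'\subseteq X_1$ be the complement of those contracted by $\varphi_w$. The maps $\varphi_{w'}^{-1}\varphi_w$ are isomorphisms of $U'$ in codimension one.

On a model of $X_1$ the canonical class has degree zero, so the cotangent bundle is semistable of slope zero by Lemma \ref{lem:tensor}(a). The same then holds for the tangent bundle twisted by any null divisor. By Lemma \ref{lem:null}(b), the space $\mathfrak g$ of vector fields on the smooth locus of $U'$ has dimension at most $n$.

Let $S_k$ be the irreducible variety which generically parametrises the graphs of products of $k$ maps $\varphi_{w'}^{-1}\varphi_w$. Its tangent space at a general point embeds in $\mathfrak g$. Hence $\dim S_k=\dim S_{2k}$ for large $k$, and $gS_k$ is dense in $S_{2k}$ for general $g\in S_k$. Therefore $g^{-1}g'$ preserves $S_k$ for general $g,g'\in S_k$. As $S_k$ is stable under inversion, we get $S_{3k}=S_k$ and $S_{4k}=S_{2k}$. So composition is a birational group law on $S_{2k}$. By Weil's regularisation theorem \cite{Wei55}, a connected algebraic group $\mathbf G$ of dimension at most $n$ acts with a dense orbit on a variety birational to $X_1$. This orbit is $\mathbf G/\Gamma$ with $\Gamma$ finite.

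The exterior product of a basis of the Lie algebra is a rational anticanonical section on $X_1$ with null poles, hence with null zeros. So a prime divisor on $X_1$ which is not null is moved by $\mathbf G$. Its general translate meets the open set common to $X_1$ and $\mathbf G/\Gamma$, and hence the divisor itself appears on $\mathbf G/\Gamma$.

Let $X'$ be a model of a compactification of $\mathbf G$ which maps to $X_1$ and to $X$. We have shown that each prime divisor on $X'$ which is not null is a divisor of $\mathbf G$ and is unramified over $X_0$. Thus $K_{X'}\cdot\alpha=0$, and all divisors over the boundary of $\mathbf G$ are null. In particular $\OO(\mathbf G)=\C$, so $\mathbf G$ is commutative \cite{Ros56}. It is an extension of an abelian variety $\mathcal A$ by a product of copies of $\mathbb G_m$ and $\mathbb G_a$.

We choose the usual compactification, a fibre product over $\mathcal A$ of $\PS^1$-bundles of numerically flat vector bundles. Its boundary $\partial$ is nef and relatively ample. So $\partial+\varepsilon\Theta$ is ample for all $\varepsilon>0$, where $\Theta$ is ample on $\mathcal A$. Let $a\colon X'\to\mathcal A$ be the projection.

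\emph{Step 2: generic vanishing.} We follow a method of Hacon \cite{Hac04}. Let $L$ be a null Cartier divisor on $X'$, and let $2\leq c\leq n+2$. The ideals $\J(\|L+c\partial+\varepsilon\Theta\|)$ decrease as $\varepsilon\to0$, and are globally generated after one fixed twist. So they stabilise to an ideal $\J_c$. Put
$$\F_c=a_*\big(\OO(K_{X'}+L+c\partial)\otimes\J_c\big).$$
Nadel vanishing on \'etale covers of $X'$ gives $H^i(\psi^*\F_c\otimes\Theta')=0$ for $i>0$, for every isogeny $\psi$ onto $\mathcal A$ and every ample line bundle $\Theta'$ on its source. By \cite[Theorem 1.2 and Corollary 3.2]{Hac04}, if $\F_c\neq0$, then some twist of $\F_c$ by $\operatorname{Pic}^0(\mathcal A)$ has a nonzero section.

For small $\varepsilon$ take an effective $D\sim_\Q L+\partial+\frac\varepsilon2\Theta$. Then $\J(D)\subseteq\J_c$, since $(c-1)\partial+\frac\varepsilon2\Theta$ is semiample. On a general fibre of $a$, the dimension of the space of sections of $\OO(K_{X'}+L+c\partial)\otimes\J(D)$ is a nonzero polynomial of degree at most $n$ in $c\geq2$, again by Nadel vanishing. Thus $\F_c\neq0$ for some $c\leq n+2$.

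Consequently $K_{X'}+L+c\partial$ is numerically effective. It has degree zero, so it lies in the cone spanned by the finitely many null prime divisors. Apply this to $kL$, divide by $k$ and let $k\to\infty$. We find that $L$ lies in this cone, and conclude by pushing forward to $X$.
\end{proof}

\subsection{Varieties without degenerate fibrations}

\begin{pro}\label{pro:primitive}
Let $(X,N)$ be degenerate of dimension $n$. Assume that $X$ has no fibration with degenerate fibres of dimension less than $n$. Then every pseudoeffective class in $\W(G)$ is numerically effective.
\end{pro}

\begin{proof}
By Lemma \ref{lem:null}, the pair is rigid and there are finitely many null prime divisors. We find $C_0$, depending only on $n$, with the following property:
\begin{equation}\label{eq:star}
\text{there is an effective null $\R$-divisor $D$ with }L\preceq D\preceq C_0L
\end{equation}
whenever $L$ is a $\Q$-divisor such that $L$ and $G$ dominate each other.

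This suffices. Such divisors are dense among the pseudoeffective classes of $\W(G)$, so \eqref{eq:star} extends to all these classes by compactness. Given such a class $L$, choose an effective null divisor $S\preceq L$ of maximal degree with respect to an ample class. Then $L-S\in\W(G)$. The divisor which \eqref{eq:star} attaches to $L-S$ is zero by maximality, and so $L\equiv S$.

\emph{Step 1: the polarisation.} Fix $L$ as in \eqref{eq:star} and an ample divisor $A$ on $X$. For a large integer $R$ put
$$P=2RL+A,\qquad \tau=\tau(P),\qquad\lambda=R^{\nu/n},\qquad r=R/\lambda.$$
Both $\lambda$ and $r$ tend to infinity. The constants $c$, $C$ and those in $O(\cdot)$ may depend on $X$, $N$, $L$ and $A$, but not on $R$. The constants $c_1$, $C_1$, $b$ and $q$ depend only on $n$.

Choose $P^+\geq\pi_*P$ with $P^+\sim_\Q C(RN_0+A_0)$. Then $P^+$ is ample and
$$c\lambda^n\leq\vol(P)\leq(P^+)^n=O(\lambda^n).$$
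In particular $\tau\geq c\lambda$. Also, $CP^+/\lambda-K_{X_0}-rN$ is nef for a suitable $C$.

We claim that $\varepsilon_n(P)\geq3^{-n-1}\tau$ for large $R$. Otherwise Lemma \ref{lem:gap} gives a fibration with fibres $V$, where $0<\dim V<n$ and $t\geq c\lambda$. Lemma \ref{lem:subadj} on $X_0$, with $H=\widehat H=P^+$, gives $\vol(K_{\widetilde V}+rN)=O(1)$. Since $V$ is not degenerate, this contradicts Lemma \ref{lem:volume}.

By Lemma \ref{lem:minima}, we now have $\tau=O(\lambda)$. Moreover, $|mP/2|$ separates jets of order at most $\varepsilon m$ at a very general point, where $\varepsilon=c_1\tau$ and $0<c_1<1$.

\emph{Step 2: the bundle.} Let $q\geq1$ be a constant to be chosen in Step 4, and put $Q=\lceil q\tau\rceil$. As $\tau=o(R)$, there is an integer $k$ with $R/2\leq Qk\leq R$ such that $\Lambda=kL$ and $\pi_*\Lambda$ are Cartier. Subscripts $1$ and $2$ denote pullbacks from the factors of $X\times X$. Let
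$$Z=\PS\big(\OO\oplus\OO(\Lambda_1-\Lambda_2)\big)\to X\times X,\qquad H=P_1+P_2+Q\Sigma,$$
where $\Sigma=\Sigma_0+\Sigma_\infty$ is the sum of the two disjoint sections. Put $d=2n+1$. With $u$ the fibre coordinate,
$$H^0(Z,mH)=\bigoplus_{|j|\leq Qm}H^0(X,mP+j\Lambda)\otimes H^0(X,mP-j\Lambda)\,u^j.$$
For $|\theta|\leq Q$ we have $\frac12P+\frac12A\preceq P+\theta\Lambda\preceq\frac32P$. Every pseudoeffective integral divisor becomes effective after adding one fixed ample divisor \cite[Corollary V.1.4]{Nak04}. So for large divisible $m$, all the divisors $mP/2\pm j\Lambda$ have nonzero sections. Hence every summand above separates jets of order at most $\varepsilon m$ at a very general point of $X\times X$. In particular, $H$ is big and $\varepsilon_d(H)\geq\varepsilon$.

\emph{Step 3: the jet estimate.} Let $\ell=b\tau$ with $b>4C_1$. For large $R$ we have $2\ell G\preceq\frac12P$. Let $U\simeq X$ be the section $u=1$ over the diagonal. Its conormal bundle is an extension of $\OO_X$ by $\Omega_X$, and $H|_U=2P$.

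By Lemma \ref{lem:tensor}(b), for $a\leq2\ell m$ the sections of $\Sym^a\Omega_X(2mP)$ inject into the jets of order at most $3C_1\tau m$ at a very general point. So the sections of $mH$ which vanish along $U$ to order greater than $2\ell m$ form a subspace of codimension at most
$$\rho'=(2\ell m+1)^{n+1}(3C_1\tau m+1)^n.$$

We claim that the number $\rho=j_m(\ell)$ for $H$ is less than $2\rho'$. Suppose not, and choose $\rho$ sections, homogeneous in $u$, with independent jets at a very general point. The exterior product of their jets is a nonzero section $W$ of $\bigwedge^\rho J^{\lfloor\ell m\rfloor}(mH)$ on $Z\setminus\Sigma$. It is homogeneous of some weight $j$ with $|j|\leq\rho Qm$. After a linear change of basis, at least half of the sections vanish along $U$ to order greater than $2\ell m$. So $W$ vanishes along $U$ to order at least $\rho\ell m/2$.

This exterior power has a $\mathbb G_m$-invariant filtration by subbundles. Its quotients are summands of pullbacks of bundles $\Omega_X^{\otimes a}(\rho mP)\boxtimes\Omega_X^{\otimes a'}(\rho mP)$ with $a+a'\leq\rho\ell m$. The leading term of $W$ is therefore $u^j$ times a nonzero section of
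$$\Omega_X^{\otimes a}(\rho mP+j\Lambda)\boxtimes\Omega_X^{\otimes a'}(\rho mP-j\Lambda)$$
which vanishes along the diagonal to order at least $\rho\ell m/2$. Restrict it to $X\times\{x\}$ with $x$ very general. Since $\rho mP+j\Lambda+aG\preceq2\rho mP$, Lemma \ref{lem:tensor}(b) gives $\ell\leq4C_1\tau$. This contradiction proves the claim.

If $\varepsilon_{n+2}(H)\geq d!\,\ell$, then the claim and Lemma \ref{lem:minima} give
$$\frac1{d!}\,\ell^{n+2}\Big(\frac{c_1\tau}{d!}\Big)^{n-1}\leq2(2\ell)^{n+1}(3C_1\tau)^n.$$
We fix $b$ so large that this fails. This choice does not involve $q$. With $\ell'=d!\,\ell$ we obtain $\varepsilon_{n+2}(H)<\ell'$.

\emph{Step 4: a fibration of $Z$.} Let $z\in Z$ be very general, with image $(x,y)\in X\times X$. Fix $q$ so large that
$$2q\tau\,\varepsilon^{2n}/(2n)!>(3^d\ell')^d/d!.$$
By Step 2 and a count of conditions, there is a section $s$ of $mH$ with $\mult_zs>3^d\ell'm$, one of whose homogeneous components has order at most $\varepsilon m$ at $(x,y)$. So $s$ has multiplicity at most $\varepsilon m$ along the fibre of $Z\to X\times X$ through $z$.

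Lemma \ref{lem:gap} now gives $t\geq\ell'$ and a fibration whose fibre $V\ni z$ has dimension at least $n$. As $\mult_Vs\geq2tm>\varepsilon m$, the variety $V$ does not contain the fibre through $z$. Hence $V$ is generically finite over its image $V'\subseteq X\times X$. The fibration is $\mathbb G_m$-equivariant by Lemma \ref{lem:gap}(i), so the $V'$ are the fibres of a fibration of $X\times X$.

Let $Z_0$ be the bundle over $X_0\times X_0$ defined by $\pi_*\Lambda$, and put $H_0=P_1^++P_2^++Q\Sigma$. The divisors in Lemma \ref{lem:gap}(iii) give divisors $\Q$-linearly equivalent to $H_0$ with the same property. We need a nef upper bound for $H_0$.

Choose effective $\Gamma^\pm\sim_\Q P^+\pm Q\pi_*\Lambda$. With a suitable labelling of the two sections, the divisors
$$2Q\Sigma_0+\Gamma_1^++\Gamma_2^-\quad\text{and}\quad2Q\Sigma_\infty+\Gamma_1^-+\Gamma_2^+$$
are $\Q$-linearly equivalent to $H_0$. Resolving the pencil spanned by their multiples, write $H_0\sim_\Q\Phi+\Phi'$ with moving part $\Phi$ and fixed part $\Phi'$. Then $\Phi^2=0$, and $\Phi$ has degree $2Q$ on the general fibre over $X_0\times X_0$. As $\Sigma_0$ and $\Sigma_\infty$ are disjoint, $\Phi'$ is at most the sum of the four divisors $\Gamma_i^\pm$. Therefore
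$$H_0\preceq\widehat H:=\Phi+2P_1^++2P_2^+,\qquad \widehat H\text{ is nef},\qquad\widehat H^d=O(\lambda^d).$$
Since $K_{Z_0}=K_{X_0\times X_0}-\Sigma$, Lemma \ref{lem:subadj} gives
\begin{equation}\label{eq:bound}
(\widehat H/\lambda)^{\dim V}\cdot\widetilde V=O(1),\qquad K_{\widetilde V}+r(N_1+N_2)\preceq(C/\lambda)H_0|_{\widetilde V}+E_V,
\end{equation}
where $E_V$ is exceptional over the transform of $V$ in $Z_0$.

Let $T\subseteq Z$ be the preimage of $X\times\{y\}$, and let $V_y$ be the component of $V\cap T$ through $z$. As $z$ is a general point of $V$, the restrictions to $T$ of the divisors in Lemma \ref{lem:gap}(iii) cut out $V_y$ near $z$. They have multiplicity at least $2t$ along it. Also $\widehat H^{n+1}\cdot T=O(\lambda^{n+1})$. So \eqref{eq:bound} holds for $V_y$ as well.

\emph{Step 5: multisections.} Let $F\subseteq X$ be the image of $V_y$. For fixed $y$, these varieties are the fibres of a fibration of $X$. If $0<\dim F<n$, then $F$ is not degenerate, and neither is its generically finite cover $V_y$. But \eqref{eq:bound} gives $\vol(K_{\widetilde V_y}+rN_1)=O(1)$, contradicting Lemma \ref{lem:volume} for large $R$.

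Suppose that $F=X$. Then $V_y$ is a divisor on $T$ with equation $\sum_{i=0}^es_iu^i$, where $e\geq1$ and $s_0s_e\neq0$. Put $D_R=\operatorname{div}s_e$. Then $D_R\sim\operatorname{div}s_0+e\Lambda$, so $kL\preceq D_R$. Some nonzero section of $mH|_T$ vanishes along $V_y$ to order at least $2tm$. Its leading coefficient in $u$ shows that $2tD_R\preceq\frac32P$, and hence $D_R\preceq P/\tau$.

It follows that $D_R\cdot\alpha\leq A\cdot\alpha/\tau$, which tends to zero. As $D_R$ is integral and $\alpha$ is rational, $D_R$ is null for large $R$. Since $k\tau\geq R/(4q)$, we have
$$L\preceq D_R/k\preceq8qL+4qA/R.$$
If this case occurs for infinitely many $R$, a limit of the divisors $D_R/k$ gives \eqref{eq:star} with $C_0=8q$. The same argument applies with the factors exchanged.

\emph{Step 6: correspondences.} We may now assume that for all large $R$, both projections of $V$ are generically finite onto their images. As $\dim V\geq n$, they give generically finite surjections $p_1,p_2\colon\widetilde V\to X_0$.

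Since $X_0$ is terminal, the divisor $R_i=K_{\widetilde V}-p_i^*K_{X_0}$ is effective. It contains each divisor ramified or contracted by $p_i$, with coefficient at least the inverse of the index of $X_0$. By \eqref{eq:bound} and $-K_{X_0}\preceq(2n+2)N$,
$$R_i\cdot\big((P_1^++P_2^+)/\lambda\big)^{n-1}=O(1).$$
On the other hand, a prime divisor $B$ on $X_0$ which is not null satisfies
$$B\cdot(P^+/\lambda)^{n-1}\geq cR^\nu/\lambda^{n-1}=c\lambda.$$
So for large $R$, neither $p_1$ nor $p_2$ maps a component of $R_1+R_2$ onto such a divisor. By Lemma \ref{lem:corr}, $L$ is numerically effective, and \eqref{eq:star} holds with $D\equiv L$.
\end{proof}

\subsection{Descent along a fibration}

\begin{pro}\label{pro:descent}
Let $f\colon X\to Y$ be a morphism of smooth varieties which is a fibration, with geometric generic fibre $F$ of dimension $d\geq1$. Let $N$ be a nef Cartier divisor on $X$. Assume that on every model of $F$:
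\begin{enumerate}
\item[(a)] $N|_F$ dominates only finitely many prime divisors,
\item[(b)] every pseudoeffective class in $\W(N|_F)$ is numerically effective.
\end{enumerate}
Then there is a nef $\Q$-divisor $N_Y$ on a model of $Y$ for which (ii) and (iii) of Theorem \ref{thm:structure} hold.
\end{pro}

\begin{proof}
We have $\tau(N|_F)=0$. Otherwise (b), applied to $N-cE_x$ on the blowup of a very general point $x$, would give a dominated prime divisor through $x$, contrary to (a). Hence
\begin{equation}\label{eq:small}
\tau\big((RN+A)|_F\big)=o(R)\quad\text{for every fixed big divisor }A.
\end{equation}

\emph{Step 1: the relative Wronskian.} Let $\xi_1,\dots,\xi_d$ be the partial derivatives with respect to a transcendence basis of $\C(X)$ over $\C(Y)$. Let $B$ be a divisor on $X$, and let $\E\subseteq f_*\OO_X(B)$ be a locally free subsheaf of rank $\rho$ with local basis $\varphi_1,\dots,\varphi_\rho$. Choose exponents $I_1<\dots<I_\rho$ successively minimal such that the rows $(\xi^{I_a}\varphi_b)_b$ are independent. These are the lowest exponents at a very general point of $F$, so $|I_a|\leq\ell:=\tau(B|_F)$.

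Put $W=\det(\xi^{I_a}\varphi_b)$. By minimality, multiplying all $\varphi_b$ by a rational function $g$ multiplies $W$ by $g^\rho$. As the $\xi_i$ are $\C(Y)$-linear, a change of basis of $\E$ multiplies $W$ by its determinant. Thus $W$ is a nonzero section of
$$\OO_X\big(\rho B+\rho\lfloor\ell\rfloor B_0\big)\otimes f^*(\det\E)^{-1},$$
where the effective divisor $B_0$ depends only on the poles of the $\xi_i$.

Let $D$ be a horizontal prime divisor, and let $w$ be the sum of the vanishing orders, along a component of $D|_F$, of a basis of the geometric generic fibre of $\E$. Then $W$ vanishes along $D$ to order at least $w-\rho\ell$. Therefore
\begin{equation}\label{eq:wronskian}
f^*\det\E+\max\{0,w-\rho\ell\}D\preceq\rho(B+\ell B_0).
\end{equation}

\emph{Step 2: the divisor $N_Y$.} Passing to models, we may assume that $f$ factors through a birational morphism $X\to\bar X$ and a flat morphism $\bar f\colon\bar X\to Y$, and that $N$ comes from $\bar X$. Let $\bar A$ be ample on $\bar X$, let $\mu=\nu(N|_F)$, and put
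$$\Psi(L)=\frac{f_*(L\cdot N^\mu\cdot\bar A^{d-\mu})}{N^\mu\cdot\bar A^{d-\mu}\cdot F},\qquad N_Y=\frac{\Psi(N)}{\mu+1}.$$
The map $\Psi$ is defined over $\Q$, preserves pseudoeffectivity, and is a left inverse of $f^*$. It is defined in the same way on higher models. By flatness, $N_Y$ is nef and is compatible with pullback to these models. In particular, $\Psi(\W(N))\subseteq\W(N_Y)$.

Apply \eqref{eq:wronskian} to $\E=\bar f_*\OO(mP)$, where $P=RN+\bar A$, and let $m\to\infty$. By Riemann--Roch and \eqref{eq:small},
$$\frac{f^*f_*(P^{d+1})}{(d+1)P^d\cdot F}\preceq P+o(R)B_0.$$
All terms in the expansion of $f_*(P^{d+1})$ are nef. Keep the term with $R^{\mu+1}$, divide by $R$ and let $R\to\infty$. This gives $f^*N_Y\preceq N$.

\emph{Step 3: the horizontal part.} Let $L\in\W(N)$ be pseudoeffective on a model, which we again call $X$. By (a), there is an effective horizontal $\R$-divisor $S\preceq L$ of maximal degree. Then $L'=L-S\in\W(N)$ dominates no horizontal prime divisor. We claim that $L'|_F\equiv0$. Suppose not.

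Choose integral divisors $B_R$ such that the classes $B_R-RL'$ are ample and bounded. There is a fixed ample divisor $A$ such that $\OO_X(B_R+A)\otimes\J(\|B_R\|)$ is globally generated for all $R$. Let $\beta\colon X'\to X$ be a log resolution of this ideal, on which it becomes $\OO(-J)$. By subadditivity of multiplier ideals,
$$J\leq N_\sigma(\beta^*B_R)\leq R\,N_\sigma(\beta^*L').$$
Hence $R\beta^*L'-J$ is a pseudoeffective class in $\W(N)$, and $\beta_*J$ is vertical.

By (b), the restriction of this class to the geometric generic fibre $F'$ of $X'\to Y$ is numerically effective. Its pushforward to $F$ is $RL'|_F$. By (a), there are $c>0$ and a prime divisor $D_F$ on $F$ whose strict transform has coefficient at least $cR$ in the effective representative, for infinitely many $R$. Let $D$ be the corresponding prime divisor on $X$.

Put $T=\beta^*(B_R+A)-J+A'$, where $A'$ is an ample $\Q$-divisor with $\beta_*A'=A$. Then $T$ is ample, and $T|_{F'}$ remains big after subtracting $cR$ times the strict transform of $D_F$. For large divisible $m$, choose $\rho$ global sections of $mT$ which restrict to a basis of $H^0(F',mT)$. Some nonzero section of $\frac m2T$ on $F'$ vanishes along $D_F$ to order at least $cRm/2$. Its multiples by $H^0(F',\frac m2T)$ span a subspace of dimension at least $2^{-d-1}\rho$.

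So \eqref{eq:wronskian} applies with $\E$ trivial, $B=m\beta_*T$ and $w\geq2^{-d-2}cRm\rho$. Here $\beta_*T\preceq RL'+O(1)A$, and $\ell=m\cdot o(R)$ by \eqref{eq:small}. Dividing by $Rm\rho$ and letting $R\to\infty$, we get $2^{-d-2}cD\preceq L'$. This contradiction proves the claim.

\emph{Step 4: the vertical part.} By \cite[Theorem 1.3]{Leh15}, a pseudoeffective class $L'$ which is numerically trivial on the general fibre satisfies $P_\sigma(L')\equiv P_\sigma(f^*D_Y)$ on higher models, for some $\R$-divisor $D_Y$. Both negative parts are vertical, so we may represent $L'$ by a vertical $\R$-divisor.

Pull this divisor back to a normal equidimensional model over a model of $Y$, and let $L_Y$ be the largest divisor with $f^*L_Y\leq L'$. On a resolution we have $L'=f^*L_Y+E$, where $E\geq0$ is very exceptional: over each prime divisor of $Y$, it omits a component dominating that divisor. The class $P_\sigma(L')$ is pseudoeffective on each prime divisor. So the negativity lemma for very exceptional divisors \cite[Lemma 3.3]{Bir12} gives $E\leq N_\sigma(L')$.

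Thus $f^*L_Y$ is pseudoeffective and belongs to $\W(N)$. Therefore $L_Y=\Psi(f^*L_Y)$ is pseudoeffective and belongs to $\W(N_Y)$, and $L\equiv S+E+f^*L_Y$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
We may assume that $N$ is Cartier, and we use induction on $n=\dim X$. If $X$ has a fibration satisfying the hypotheses of Proposition \ref{pro:descent}, we apply the induction hypothesis to $(Y,N_Y)$ and compose the two fibrations.

If $N$ does not have maximal nef dimension, its nef reduction \cite{BCE02} is such a fibration, since $N|_F\equiv0$. If $N$ has maximal nef dimension and $K_X+tN$ is big for some $t$, take $Y=X$ and $N_Y=N$.

Otherwise $(X,N)$ is degenerate. Choose a fibration whose geometric generic fibre $F$ is degenerate of the least possible dimension $d\geq1$. If $d=n$, apply Proposition \ref{pro:primitive} to the models of $X$. Since $\W(N)\subseteq\W(G)$, the theorem holds with $Y$ a point.

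Let $d<n$. By minimality and Lemma \ref{lem:null}(a), the pair $(F,N|_F)$ is rigid. So condition (a) of Proposition \ref{pro:descent} holds by Lemma \ref{lem:null}(b). By induction, the theorem holds for $F$, with a fibration $g\colon F\dashrightarrow Y'$. By Lemma \ref{lem:tensor}(a), on a model of $F$ we have
$$g^*(K_{Y'}+tN_{Y'})\preceq G_F+tN\preceq(t+1)G_F,$$
where $G_F=K_F+(2d+2)N$. So $G_F$ dominates the pullback of an ample divisor on $Y'$, and $Y'$ is a point by rigidity. This gives condition (b), and Proposition \ref{pro:descent} applies.
\end{proof}

\begin{lem}\label{lem:effective}
Let $(X,\Delta+M)$ be a generalised log canonical $\Q$-pair such that $N'=K_X+\Delta+M_X$ is nef. Let $N$ be a nef $\Q$-divisor which dominates $N'$. Then on a model of $X$, the divisor $N$ is numerically equivalent to an effective $\Q$-divisor.
\end{lem}

\begin{proof}
Take a log resolution $W$ on which $M$ is nef and the fibration $f$ of Theorem \ref{thm:structure} for $N$ is a morphism. Write
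\begin{equation}\label{eq:res}
K_W+B+M=N'+E,
\end{equation}
where $B$ is a boundary and $E\geq0$ is exceptional over $X$. By Lemma \ref{lem:tensor}(a), we have $f^*(K_Y+tN_Y)\preceq N'+tN+E$. By Lemma \ref{lem:dom}(a), there is thus an ample $\Q$-divisor $A_Y$ with $f^*A_Y\preceq N$. Theorem \ref{thm:structure}(iii) for $L=N-f^*A_Y$ gives
$$N\equiv S+f^*(L_Y+A_Y),$$
and $L_Y+A_Y$ is big. So $N$ has an effective real representative. Since its class is rational, it also has a rational one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the following by induction on $n$.

\emph{Let $(X,\Delta+M)$ be a generalised log canonical $\Q$-pair of dimension $n$, and put $N'=K_X+\Delta+M_X$. Let $N$ be a nef $\Q$-divisor such that $N'-N$ is nef, and let $k\geq\nu(N')$ be an integer. Then there is a closed set $Z$ satisfying (i) and (ii) for $N$, with $k$ in place of $\nu$.}

If $k>\nu(N)$, take $Z=\emptyset$. If $k=0$, take $Z=X$. Otherwise $\nu(N)=\nu(N')=k\geq1$. Then $N$ dominates $N'$, by bigness if $k=n$ and by Lemma \ref{lem:dom}(b) if $k<n$.

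By Lemma \ref{lem:effective}, we have $N\equiv D\geq0$ on a model $W$. We may assume that \eqref{eq:res} holds on $W$ and that $B+D$ has simple normal crossings support. Let $B'$ be obtained from $B$ by raising the coefficients along $\Supp D$ to one. Choose $a\geq1$ such that $aN$ is Cartier, and apply Theorem \ref{thm:mmp} to $(W,B')$, $M$ and $aN$. The adjoint divisor is pseudoeffective, so we reach a $\Q$-factorial generalised dlt minimal model $X_1$.

The divisor $N$ descends to a nef divisor $N_1$ on $X_1$. Let $N_1'$ be the pushforward of
$$K_W+B'+M+(2n+2)aN.$$
It is the adjoint divisor of a generalised dlt pair, and $N_1'-N_1$ is nef. As $B'-B$ is supported on $D$, we have $N_1'\preceq CN+E$ on a common model. By Lemma \ref{lem:dom}(a), $N$ dominates $N_1'$, and hence $\nu(N_1')=k$.

The pushforward $D_1$ of $D$ is numerically equivalent to $N_1$ and is supported on the reduced part of the boundary. Let $S$ be one of its components. Then $S$ is normal, and $N_1'|_S$ is the adjoint divisor of a generalised log canonical $\Q$-pair on $S$ by adjunction \cite[\S4]{BZ16}. Since $N_1'$ dominates $S$, we have $\nu(N_1'|_S)\leq k-1$. The induction hypothesis for $N_1|_S$ and $k-1$ gives a closed set $Z_S\subseteq S$. Put $Z_1=\bigcup_SZ_S$. Then $N_1$ is trivial on all curves in $Z_1$.

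Let $h\colon V\to X_1$ be a morphism. If $h(V)\subseteq\Supp D_1$, then $(h^*N_1)^k\equiv0$. Otherwise $h^*D_1$ defines an effective cycle $\sum a_iV_i$, and each $V_i$ maps to a component $S$ of $D_1$. Hence
$$(h^*N_1)^k\equiv\sum a_i\,(h^*N_1)^{k-1}\cdot V_i$$
is represented by an effective cycle supported on $h^{-1}(Z_1)$.

Finally, let $p\colon W'\to X$ and $p_1\colon W'\to X_1$ be a common model, so that $p^*N=p_1^*N_1$. Put $Z=p(p_1^{-1}(Z_1))$. Then (i) holds. Given $h\colon V\to X$, choose a generically finite surjection $V'\to V$ such that $V'\to X$ lifts to $W'$. Apply the previous paragraph to $V'\to X_1$ and push the resulting cycle forward to $V$. This proves (ii).

The theorem is the case $N=N'$ and $k=\nu$. Its last sentence follows by taking $V=X$, since $N^\nu\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anti}]
Apply Theorem \ref{thm:main} with $M=N-(K_X+\Delta)$.
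\end{proof}

\begin{rem}
Theorem \ref{thm:main} gives no information on subvarieties $V$ with $\nu(N|_V)<\nu$. We do not know whether $N$ is numerically effective on a model of every subvariety. We also do not know whether Theorem \ref{thm:structure}(iii) holds for all real classes dominated by $N$.
\end{rem}

\end{document}
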